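\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hh}{{\mathbb H}^3}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\Scl}{{\mathcal S}_{cl}}
\newcommand{\Te}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\PSLC}{PSL(2,{\mathbb C})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\begin{document}

\title{On the finiteness of classical Schottky uniformizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed Riemann surface of genus at least $2$ has only
finitely many uniformizations by classical Schottky groups. The first step is a
collar theorem which holds in every classical Schottky group and fails for
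Schottky groups in general. We then show that, outside a closed subset of measure
zero in Schottky space, a group has only finitely many classical sets of
generators up to conjugation, and that an algorithm finds them all; in
particular, it decides whether the group is classical. We end with two examples:
an explicit non-classical group in every genus, and a group showing that the
exceptional set cannot be omitted.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Marden \cite{Marden} proved that some Schottky groups are not classical: no set of
their generators pairs disjoint round circles (see also \cite{JMM}). Explicit
examples in genus $2$ are due to Yamamoto \cite{Yamamoto} and Williams
\cite{Williams}. Hidalgo and Maskit \cite{HM} found non-classical groups in every
genus, in conical neighborhoods of certain noded Schottky groups (see also
\cite{Hidalgo3}). They also proved that, in each genus, only finitely many
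maximal noded Schottky groups are defined by circles. These results leave two
basic questions. Which of the infinitely many Schottky uniformizations of a given
Riemann surface are classical? And how can one tell whether a given Schottky group
is classical, when it has infinitely many sets of generators? The second question
has been settled for Fuchsian groups by Button \cite{Button}, and its analogue for
groups generated by two parabolics by Gilman and Waterman \cite{GW}.

We prove a finiteness theorem for each question. The first says that \emph{every
closed Riemann surface of genus $p\ge2$ has only finitely many classical Schottky
uniformizations} (Theorem \ref{thm:surface}). Their number is bounded in terms of
the genus and a lower bound for the systole. Thus every such surface is
uniformized by infinitely many non-classical groups. The second says that,
\emph{on an open subset of full measure in Schottky space, the classical sets of
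generators are locally finite in number up to conjugation, and an algorithm decides whether a group is
classical} (Theorem \ref{thm:group}). On this open set the classical groups are
described locally by finitely many polynomial inequalities. The two theorems
together show that almost every Riemann surface carries only finitely many systems
of defining circles, up to isotopy.

Both proofs rest on the fact that the hyperbolic planes spanned by the defining
circles and their translates are disjoint. For the first, we deduce that a closed
geodesic of small length $\ell$ has an embedded tube of radius about
$\log(1/\ell)$. This is the order of magnitude in the collar lemma for surfaces
\cite{Keen}; for general Kleinian groups one only gets about half of it
\cite{Meyerhoff}. Our tube has volume of order $1/\ell$, while theorems of Doyle
\cite{Doyle} and Canary \cite{Canary} bound the volume of the convex core. This
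excludes short geodesics when the Riemann surface is fixed. Without the circles,
Schottky groups uniformizing a fixed surface do degenerate; see Gallo \cite{Gallo}.

For the second theorem, we show that a plane which stays near the convex core for a
long distance forces some element of the group to have a rotation angle extremely
close to $0$ or $\pi$. This element comes from a list of polynomial size, which does
not depend on the circles. The count is in the spirit of Birman and Series
\cite{BS}, and uses the idea behind the polynomial growth of systems of interval
isometries (see \cite{GLP}). The groups in which such an element occurs then form a set of
very small measure.

We do not address the existence of a classical uniformization. An affirmative
answer to that question has been put forward by Hou \cite{Hou} (see also
\cite{HidalgoT}); nothing here depends on it, and our upper bounds allow the number
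zero. We also do not know whether classicality is decidable on the exceptional
set.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schottky groups and classical Schottky groups}

\subsection{Definitions}
Throughout, the genus $p$ is at least $2$. A general reference is \cite{Maskit}.

\begin{Def}
M\"obius transformations $a_1,\ldots,a_p$ generate a \emph{Schottky group} of
genus $p$ if there are disjoint closed Jordan discs $D_{\pm1},\ldots,D_{\pm p}$
such that $a_i$ maps the complement of $D_i$ onto the interior of $D_{-i}$. If the
discs can be chosen round, then $a_1,\ldots,a_p$ is a \emph{classical set of
generators}, and the boundaries of the round discs are \emph{defining circles}. A
Schottky group is \emph{classical} if it has a classical set of generators.
\end{Def}

The Schottky groups are exactly the free convex cocompact Kleinian groups.

\subsection{Schottky space and Schottky uniformizations}\label{sec:space}
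Let $F$ be the free group on $x_1,\ldots,x_p$. We write $|w|$ for the length of
$w\in F$, and $\|w\|$ for its cyclically reduced length. \emph{Schottky space} $\Sp$
consists of the isomorphisms $\rho$ of $F$ onto Schottky groups, modulo conjugation.
We normalize three of the fixed points of the $\rho(x_i)$ to be $0,1,\infty$. The
other fixed points and the multipliers make $\Sp$ a connected open subset of
${\mathbb C}^{3p-3}$. We let $\Scl\subset\Sp$ be the set of $\rho$ for which
$\rho(F)$ is classical, on any set of generators.

Let $\Sigma$ be a closed oriented surface of genus $p$, and let $\Te$ be its
Teichm\"uller space.

\begin{Def}
A \emph{cut system} is a set of $p$ disjoint, homologically independent simple loops
on $\Sigma$. The normal subgroup $N\subset\pi_1(\Sigma)$ which it generates is a
\emph{Schottky kernel}.
\end{Def}

By Koebe's retrosection theorem, the covering of $S\in\Te$ defined by $N$ has the
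form $\Omega(G)\to\Omega(G)/G$ for a Schottky group $G=G(S,N)$, unique up to
conjugation. These coverings are the \emph{Schottky uniformizations} of $S$. There
are infinitely many, as one sees from the images of the kernels in homology.
For fixed $N$, an identification of $\pi_1(\Sigma)/N$ with $F$ turns $S\mapsto G(S,N)$
into a locally biholomorphic map $\Te\to\Sp$ \cite{Bers,Hejhal}.

\subsection{Circles as vectors}
Give ${\mathbb R}^4$ the form $\ip{y}{z}=-y_0z_0+y_1z_1+y_2z_2+y_3z_3$. A vector $u$ is
\emph{future timelike} if $\ip uu<0$ and $u_0>0$. Hyperbolic space $\Hh$ consists of
the future timelike vectors with $\ip yy=-1$. The Riemann sphere consists of the future null rays, and
$\PSLC$ acts linearly. A vector $v$ with $\ip vv>0$ defines a plane $v^\perp$, an open
half-space and a closed round disc:
\[
H(v)=\{y\in\Hh:\ip yv>0\},\qquad D(v)=\{\xi \text{ future null}:\ip\xi v\ge0\}.
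\]
We call $v$ a \emph{unit vector} if $\ip vv=1$. In that case $\ip yv$ is the hyperbolic sine of the
signed distance from $y$ to the plane. If $v,v'$ are unit vectors and $D(v)\cap D(v')=\emptyset$, we can
move them to $(\sinh s,\pm\cosh s,0,0)$ with $s>0$. Hence
\begin{equation}\label{eq:disjoint}
v+v'\ \text{is future timelike, and}\quad \ip v{v'}<-1 .
\end{equation}
In particular, $|\ip v{v'}|>1$ for the unit vectors of any two disjoint circles.

Once the generators are given, the search for circles is a convex problem.

\begin{Prop}\label{prop:convex}
M\"obius transformations $a_1,\ldots,a_p$ form a classical set of generators if and
only if there are $v_1,\ldots,v_p\in{\mathbb R}^4$ such that, with $v_{-i}=-a_iv_i$,
the vector $v_i+v_j$ is future timelike for all distinct $i,j\in\{\pm1,\ldots,\pm p\}$.
Any two systems of defining circles for the same generators are joined by a path of
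such systems.
\end{Prop}

\begin{proof}
The condition is necessary by \eqref{eq:disjoint}. Conversely, suppose it holds. If
$\ip{v_i}{v_i}\le0$, then $-v_k$ lies in the closed future cone for $k=i$ or $k=-i$.
For $j\ne\pm i$, both vectors $v_{\pm j}=(v_{\pm j}+v_k)-v_k$ are then future timelike,
which contradicts their definition. So every $v_i$ defines a disc. The
discs are disjoint because $\ip\xi{v_i+v_j}<0$ for all future null $\xi$, and $a_i$
pairs them as required. Finally, the solutions $(v_1,\ldots,v_p)$ form a convex set.
\end{proof}

\subsection{The tree of planes}\label{sec:tree}
Fix a classical set of generators for $G$, with defining circles. The translates of
these circles are pairwise disjoint and fall into $p$ orbits. They span the
\emph{defining planes}, which cut $\Hh$ into the translates of a fundamental polyhedron.
The dual graph $T$ has a vertex for each polyhedron and an edge for each plane. It is
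the Cayley tree of $G$ for these generators, and $G$ acts freely on its vertices and
edges. Each edge divides $T$ into two \emph{branches}, which correspond to the two
closed discs bounded by its circle. Disjoint branches cut off by distinct edges
correspond to disjoint closed discs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Collars and inequalities for classical groups}

\subsection{A plane and an axis}
Let $a$ be loxodromic, with translation length $\ell$ and rotation angle $\theta$.
Parametrize its axis by arc length, so that $ax(t)=x(t+\ell)$. The axis spans a
two-dimensional subspace of ${\mathbb R}^4$, and $a$ rotates the orthogonal
complement by $\theta$. Write a unit vector as $v=v_\parallel+v_\perp$ accordingly, and put
\[
\kappa=\ip{v_\parallel}{v_\parallel},\qquad h(t)=\ip{x(t)}v .
\]
Taking $x(t)=(\cosh t,\sinh t,0,0)$, one finds
\begin{gather}
h''=h,\qquad (h')^2-h^2=\kappa,\qquad \ip{v_\perp}{v_\perp}=1-\kappa,\label{eq:h}\\
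\ip v{av}=\kappa\cosh\ell+(1-\kappa)\cos\theta.\label{eq:vav}
\end{gather}

\begin{Prop}\label{prop:gap}
Let $v$ be a unit vector with $D(v)\cap D(-a^{-1}v)=\emptyset$, and put
$u=v-a^{-1}v$. If $y\in\Hh$ lies outside $H(v)\cup H(-a^{-1}v)$, at distance $r$ from
the axis of $a$, then
\[
0<-\ip yu\le(e^\ell-1)e^r .
\]
\end{Prop}

\begin{proof}
Shift the parameter so that $y=x(0)\cosh r+n\sinh r$, where $n$ is a unit normal
to the axis. By \eqref{eq:disjoint}, $u$ is future timelike. Hence $-\ip yu>0$ and
\[
|\ip nu|\le-\ip{x(0)}u=h(\ell)-h(0),
\]
so that $-\ip yu\le(h(\ell)-h(0))e^r$.

Again by \eqref{eq:disjoint}, $\ip v{av}>1$, so \eqref{eq:vav} gives $\kappa>0$. From
$\ip yv\le0$ we get $h(0)\le\sqrt{1-\kappa}$, and from $\ip{ay}v\ge0$ we get
$h(\ell)\ge-\sqrt{1-\kappa}$. Therefore $h(s)^2\le1-\kappa$ for some $s\in[0,\ell]$.
By \eqref{eq:h}, both $|h(s)|$ and $|h'(s)|$ are at most $1$, so
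\[
h'(t)=h'(s)\cosh(t-s)+h(s)\sinh(t-s)\le e^{|t-s|}.
\]
Integrating, $h(\ell)-h(0)\le e^s+e^{\ell-s}-2\le e^\ell-1$.
\end{proof}

\subsection{The collar theorem}
The following inequality involves neither the genus nor a choice of generators.

\begin{Thm}\label{thm:collar}
Let $a$ and $b$ be conjugate non-trivial elements of a classical Schottky group, with
translation length $\ell$. If their axes are distinct, at distance $d$, then
\[
(e^\ell-1)^2e^d>2 .
\]
\end{Thm}

\begin{proof}
The elements $a$ and $b$ translate along lines $T_a$ and $T_b$ in the tree $T$, by
the same number $k$ of edges. These lines share fewer than $k$ edges. Otherwise $a$ would
agree with $b$ or $b^{-1}$ at a vertex, so $a=b^{\pm1}$, and the axes would coincide.

We can therefore choose a segment $I_a\subset T_a$ with $k-1$ edges which contains the
nearest point projection of $T_b$ to $T_a$. Choose $I_b\subset T_b$ in the same way.
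The two edges of $T_a$ adjacent to $I_a$, and the two edges of $T_b$ adjacent to $I_b$,
are distinct and cut off four disjoint branches. Moreover, $a$ maps the edge preceding $I_a$
to the edge following it, and likewise for $b$. So there are unit vectors
\[
v_1=-a^{-1}v_2,\quad v_2,\quad v_3=-b^{-1}v_4,\quad v_4
\]
whose discs are pairwise disjoint. Put $u=v_1+v_2$ and $u'=v_3+v_4$. By
\eqref{eq:disjoint}, these are future timelike, and $-\ip u{u'}>4$.

The fixed points of $a$ lie in $D(v_1)$ and $D(v_2)$, so its axis misses
$H(v_3)\cup H(v_4)$. Similarly the axis of $b$ misses $H(v_1)\cup H(v_2)$. These two open sets
are disjoint. Hence a shortest segment between the axes contains a point $y$ outside all
four half-spaces. Its distances $r,r'$ from the axes satisfy $r+r'=d$.
Move $y$ to $(1,0,0,0)$. Since $u$ and $u'$ are future timelike, Proposition \ref{prop:gap} gives
\[
4<-\ip u{u'}\le2u_0u'_0=2\ip yu\ip y{u'}\le2(e^\ell-1)^2e^{r+r'} .\qedhere
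\]
\end{proof}

In other words, distinct translates of an axis have disjoint tubular
neighborhoods of radius
\[
\omega(\ell)=\log\frac{\sqrt2}{e^\ell-1},
\]
whenever this number is positive.

\begin{Cor}\label{cor:far}
Suppose a classical Schottky group is generated by elements which move the point $o\in\Hh$ at
most a distance $A$. Then the axis of an element of length $\ell$ is at distance at least
$\omega(\ell)-A/2$ from the orbit of $o$.
\end{Cor}

\begin{proof}
Let $\alpha$ be any translate of the axis. Some generator $c$ does not preserve $\alpha$, so
$2\omega(\ell)<d(\alpha,c\alpha)\le2d(o,\alpha)+A$.
\end{proof}

\subsection{Approach to a noded group}
The groups of \cite{HM} approach a noded Schottky group conically. The collar theorem
shows that classical groups can approach a noded group only radially, in the terminology of
\cite{McMullen}.

\begin{Cor}
Suppose $\rho_n\in\Scl$ converge algebraically to $\rho$, and $\rho(w)$ is parabolic.
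Then the length $\ell_n$ and the angle $\theta_n\in(-\pi,\pi]$ of $\rho_n(w)$ satisfy
$\theta_n=O(\ell_n)$.
\end{Cor}

\begin{proof}
We have $\ell_n\to0$. By Corollary \ref{cor:far}, the distance $r_n$ from a fixed point $o$ to the
axis is at least $\log(1/\ell_n)-O(1)$. On the other hand,
$|\sin(\theta_n/2)|\sinh r_n\le\sinh\bigl(d(o,\rho_n(w)o)/2\bigr)$, which is bounded.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classical uniformizations of a Riemann surface}

\subsection{The convex core}
For a Schottky group $G$, let $\widetilde C\subset\Hh$ be the convex hull of the limit
set, and let $C=\widetilde C/G$ be the convex core of $M=\Hh/G$. If $\widetilde C$ lies in a
plane, then $\partial\widetilde C=\widetilde C$. We use two known facts.

\begin{itemize}
\item[(V)] There is a constant $V=V(p)$ such that $\vol(C)\le V$ whenever $G$ is classical.
Indeed, Doyle \cite{Doyle} proved that the bottom $\lambda_0(M)$ of the spectrum has a
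universal positive lower bound for classical Schottky groups. Canary \cite{Canary} proved that
$\lambda_0(M)\vol(C)\le c\,|\chi(\partial C)|$, with $c$ universal, for every geometrically
finite hyperbolic $3$-manifold of infinite volume. Here $|\chi(\partial C)|=2p-2$ when $\vol(C)>0$.
\item[(R)] The nearest point retraction is an equivariant map of $\Omega(G)$ onto
$\partial\widetilde C$. If the hyperbolic metric of $\Omega(G)$ has injectivity radius at least
$s>0$, the retraction is Lipschitz for this metric, with a constant depending only on $s$ \cite{BC}.
\end{itemize}

\subsection{The finiteness theorem}

\begin{Thm}\label{thm:surface}
Let ${\mathcal K}\subset\Te$ be compact. There are only finitely many Schottky kernels $N$ such
that $G(S,N)$ is classical for some $S\in{\mathcal K}$. In particular, every closed Riemann surface
of genus $p\ge2$ has only finitely many classical Schottky uniformizations. Their number is
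bounded in terms of $p$ and a positive lower bound for the systole.
\end{Thm}

\begin{proof}
The last statement follows from the first by Mumford's compactness theorem. For the first, let
$G=G(S,N)$ be classical, with $S\in{\mathcal K}$. All constants in this section depend only on
${\mathcal K}$.

Fix $2p$ based loops generating $\pi_1(\Sigma)$. We can represent the points of ${\mathcal K}$ by hyperbolic
metrics on $\Sigma$ for which the lengths of these loops and the diameter are bounded
above, and the injectivity radius is bounded below. The retraction induces a map $f$ of $S$ onto
$\partial C$. The homomorphism $f_*:\pi_1(\Sigma)\to\pi_1(C)=G$ is onto, with kernel $N$. Let
$o\in\partial\widetilde C$ lie over the image $\bar o$ of the base point. By (R), there is a constant $A$
such that the images of our $2p$ loops have length at most $A$, and every point of
$\partial\widetilde C$ lies within $A$ of the orbit $Go$.

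By Lemmas \ref{lem:short} and \ref{lem:diam} below, there are constants $\epsilon>0$ and $D$ such
that every closed geodesic of $M$ has length at least $\epsilon$, and $C$ has diameter at most $D$.
We finish with a form of the J{\o}rgensen--Thurston covering argument \cite[Ch.~5]{Thurston}.

Put $\delta=\epsilon/20$, and let $X$ be a maximal $\delta$-separated subset of $C$ containing
$\bar o$. The balls of radius $\delta/2$ about its points are embedded and disjoint, and lie in a
ball of radius $D+\delta$. Hence $|X|$ is bounded. Let $Q$ be the $2$-complex with vertex set $X$,
with an edge for each pair of points at distance at most $3\delta$, and with a face for each triangle of
edges.

Given a loop in $C$ based at $\bar o$, divide it into arcs of diameter at most $\delta$, and move each
division point to a point of $X$ within $\delta$, keeping $\bar o$ fixed. This gives an edge loop in $Q$. Adding a
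division point, or changing one of the choices, moves this loop across at most two faces. The same rule, applied to
a fine triangulation of a homotopy, gives a homotopy in $Q$. We obtain a homomorphism
$\iota:\pi_1(C)\to\pi_1(Q)$.

Balls of radius $\epsilon/2=10\delta$ are embedded in $M$. So sending each edge to the shortest
geodesic between its ends extends to a map $Q\to M$, and this map sends the edge loop just constructed to a
loop homotopic to the original one. Therefore $\iota$ is injective, and $N=\ker(\iota\circ f_*)$.

The homomorphism $\iota\circ f_*$ is determined by the abstract complex $Q$ and by $2p$ based edge loops,
each with at most $A/\delta+1$ edges. There are finitely many possibilities for these data, and
hence for $N$.
\end{proof}

\begin{Lem}\label{lem:short}
The lengths of the closed geodesics of $M$ are bounded below by a constant $\epsilon>0$.
\end{Lem}

\begin{proof}
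Let $a\in G$ generate the stabilizer of its axis, and let $\ell$ be its length. The group $G$ is
generated by elements moving $o$ at most $A$. By Corollary \ref{cor:far}, the axis is at distance at
least $\omega(\ell)-A/2$ from $Go$, and hence at distance at least $r=\omega(\ell)-3A/2$ from
$\partial\widetilde C$.

Suppose $r>0$. The axis lies in $\widetilde C$, so the open tube of radius $r$ about it does too. By
Theorem \ref{thm:collar}, the quotient of this tube by $\langle a\rangle$ embeds in $C$. By (V),
\[
\pi\ell\sinh^2\bigl(\omega(\ell)-3A/2\bigr)\le V .
\]
As $\ell\to0$, we have $r\to\infty$, and the left side is asymptotic to $\pi e^{-3A}/(2\ell)$. So $\ell$ is bounded below.
\end{proof}

\begin{Lem}\label{lem:diam}
The diameter of $C$ is bounded above by a constant $D$.
\end{Lem}

\begin{proof}
Let $y\in C$ be at distance $d$ from $\partial C$. On a shortest path from $\partial C$ to $y$, take the
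points at distance $\epsilon,2\epsilon,\ldots$ from $\partial C$. The open balls of radius
$\epsilon/2$ about these $\lfloor d/\epsilon\rfloor$ points are embedded, disjoint, and contained in
$C$. So (V) bounds $d$. Finally, $\partial C$ lies within $A$ of $\bar o$.
\end{proof}

Two kernels give conjugate groups only if they differ by a conformal automorphism of $S$. Thus
every $S$ is uniformized by infinitely many pairwise non-conjugate non-classical Schottky groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Defining planes and rotation angles}

\subsection{Carried words}
Let $F$ act on a simplicial tree $T$, freely on vertices and edges. Fix vertices
$q_1,\ldots,q_k$ and an edge $e$. We say that a reduced word is \emph{carried} if, for each of its
prefixes $w$ (including the empty word and the word itself), the edge $e$ separates two of the vertices
$wq_1,\ldots,wq_k$.

\begin{Prop}\label{prop:words}
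Given $p,k,n$, one can compute a set $W_n\subset F$ of words of length at most $n$ which contains
every carried word of length at most $n$, for every choice of the action, the vertices and the edge.
Moreover $|W_n|\le(n+2)^c$, where $c$ depends only on $p$ and $k$.
\end{Prop}

\begin{proof}
Let $\varphi$ be the signed distance from the midpoint of $e$. Let $y,y',z$ be vertices with
$\varphi(y)>0>\varphi(y')$. Then
\begin{equation}\label{eq:rule}
\varphi(z)=\begin{cases}\varphi(y')+d(y',z)&\text{if }\ \varphi(y')+d(y',z)>d(y,z)-\varphi(y),\\
\varphi(y)-d(y,z)&\text{otherwise.}\end{cases}
\end{equation}
Indeed, if $\varphi(z)>0$, then $d(y',z)=\varphi(z)-\varphi(y')$ and
$d(y,z)\le\varphi(y)+\varphi(z)-1$. The other case is symmetric.

Let $\tau\in{\mathbb R}^\nu$, $\nu=k+2pk^2$, list the numbers $\varphi(q_i)$ and $d(q_i,xq_j)$, where $x$
runs over the letters $x_1^{\pm1},\ldots,x_p^{\pm1}$. We define, by induction on $w$, $k$-tuples $L_w$ of
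integral linear forms on ${\mathbb R}^\nu$ with
\[
L_w(\tau)=(\varphi(wq_1),\ldots,\varphi(wq_k)).
\]
For the empty word we take the first $k$ coordinates. Call $w$ \emph{live} if $L_w$ has been
defined and $L_w(\tau)$ has both a positive and a negative entry. If $w$ is live, let $i$ and $i'$ be the
first such positions. For each letter $x$ with $wx$ reduced, define the $j$th form of $L_{wx}$ by
\eqref{eq:rule}, with $y=wq_i$, $y'=wq_{i'}$ and $z=wxq_j$. The two distances in \eqref{eq:rule} are
coordinates of $\tau$, so the new form is a form of $L_w$ plus or minus a coordinate. The live words are
exactly the carried words.

This procedure uses only $\tau$, and so makes sense for every $\tau\in{\mathbb R}^\nu$. The coefficient
vector of each form in $L_w$ has $\ell^1$-norm at most $|w|+1$. Hence, on words of length at most $n$, the
procedure depends only on the signs at $\tau$ of the integral forms of norm at most $2n+2$. There
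are at most $H=(4n+5)^\nu$ such forms. As $H$ hyperplanes cut ${\mathbb R}^\nu$ into $O(H^\nu)$ faces, there
are $O(H^\nu)$ sign patterns, and they can be listed by linear programming.

For each pattern, consider the live words of length at most $n$, and put into $W_n$ those whose tuple
$L_w$ is shared by no other. There are at most $(2n+3)^{k\nu}$ possible tuples, so $|W_n|$ is bounded by a
polynomial in $n$.

It remains to see that, when $\tau$ comes from a tree, distinct carried words have distinct tuples.
Suppose $L_w=L_{w'}$, and choose $i,i'$ as above. The edges $w^{-1}e$ and $(w')^{-1}e$ both lie on the
segment from $q_i$ to $q_{i'}$, at the same distance from $q_i$. So they are equal, and $w=w'$.
\end{proof}

\subsection{Controlled balls}\label{sec:balls}
Fix $o\in\Hh$. When $\rho$ is understood we write $wo$ for $\rho(w)o$, and we write $\ell_w,\theta_w$ for
the length and angle of $\rho(w)$. A \emph{controlled ball} is a closed ball $B\subset\Sp$, with
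rational center and radius, together with an integer $K\ge1$ such that
\begin{equation}\label{eq:qi}
|w|/K-K\le d(o,wo)\le K|w|\qquad(w\in F,\ \rho\in B).
\end{equation}

One can effectively list controlled balls whose interiors cover $\Sp$. This is the
local-to-global principle for quasi-geodesics \cite[Ch.~5]{GH}, as follows. There is a universal constant $c_0$, which we take
to be the logarithm of an integer, with this property. Suppose that, for some $L$,
\[
d(o,ww'o)>\max\{d(o,wo),d(o,w'o)\}+c_0
\]
for all reduced products $ww'$ with $|w|=|w'|=L$. Then \eqref{eq:qi} holds, with $K$ computable from $L$ and a
bound for the $d(o,x_io)$; in particular $\rho\in\Sp$. Conversely, every point of $\Sp$ satisfies these
finitely many strict inequalities for large $L$. They are semialgebraic, so their validity on a
rational ball can be decided by Tarski's algorithm.

To a controlled ball we attach the following computable data.
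\begin{itemize}
\item An integer $R\ge K$ given by the Morse lemma. For $\rho\in B$, the points $wo$, as $w$ runs along a
segment, ray or line in the Cayley tree of $F$, lie within $R$ of the hyperbolic geodesic with the
corresponding ends.
\item Points $y_1,\ldots,y_k\in\Hh$ whose convex hull contains the closed ball of radius $2R$ about $o$ in
its interior, and the sets $W_n$ of Proposition \ref{prop:words} for this $k$.
\item For each integer $m>K(K+3R)$, the numbers
\[
n_m=|W_m|+m,\qquad t_m=\frac mK-K-3R,\qquad \eta_m=\frac{2\sinh^2 4R}{\sinh^2(t_m/2)},
\]
and the closed set
\[
E_m=\{\rho\in B:\ 1-|\cos\theta_w|\le\eta_m\ \text{ for some } w\in W_{n_m},\ w\ne1\}.
\]
\end{itemize}
Note that $n_m$ and $|W_{n_m}|$ grow at most polynomially in $m$, while $\eta_m$ decays exponentially.

\begin{Prop}\label{prop:closing}
Let $\rho\in B\setminus E_m$, and let $P$ be a defining plane for any classical set of generators of
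$\rho(F)$. Then the set $Z(P)=\{w\in F:d(wo,P)\le R\}$ has diameter less than $n_m$ in the word metric of $F$.
\end{Prop}

\begin{proof}
Suppose not. After translating $P$, we may assume that $Z(P)$ contains $1$ and a word $z$ with
$|z|\ge n_m$. The segment from $o$ to $zo$ lies within $R$ of $P$. So $z'o$ lies within $2R$ of $P$ for every prefix
$z'$ of $z$.

Let $T$ be the tree of Section \ref{sec:tree}, and let $q_i$ be a vertex whose closed polyhedron
contains $y_i$. If $z'o$ is within $2R$ of $P$, there are points $z'y_i$ strictly on both sides of $P$.
Thus $z$ is carried by the edge of $P$, and each subword of $z$ is carried by a translate of this edge.

The first $|W_m|+1$ subwords of $z$ of length $m$ all lie in $W_m$, so two of them are equal. Hence $z$ has
a subword $ww'$, with $1\le|w|\le|W_m|$ and $|w'|=m$, which begins with $w'$. It follows that $w$ is
cyclically reduced and that $w'$ is a prefix of $www\cdots$. Also $w\in W_{n_m}$. After translating $P$ again, we may assume that
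$o$ and $ww'o$ are within $2R$ of $P$.

The identity lies on the line of $w$ in the Cayley tree of $F$. So we can parametrize the axis of $\rho(w)$
with $d(o,x(0))\le R$. The point $w'o$ lies within $R$ of the ray from $o$ to the attracting fixed point,
and hence within $2R$ of some $x(t)$ with $t\ge0$. By \eqref{eq:qi}, $t\ge t_m$. Put $s=t+\ell_w$. Then $x(s)$ is
within $2R$ of $ww'o$. So both $x(0)$ and $x(s)$ are within $4R$ of $P$.

Let $v$ be a unit vector for $P$, and use the notation of \eqref{eq:h} with $a=\rho(w)$. Then
$|h(0)|,|h(s)|\le\sinh4R$, and $h'(0)=(h(s)-h(0)\cosh s)/\sinh s$. Therefore
\[
|\kappa|=\frac{|h(0)^2+h(s)^2-2h(0)h(s)\cosh s|}{\sinh^2s}\le\frac{\sinh^24R}{\sinh^2(s/2)} .
\]
The circles of $P$ and $aP$ are disjoint, so $|\ip v{av}|>1$. Since
$\sinh(s/2)\ge\sinh(t/2)\cosh(\ell_w/2)$, equation \eqref{eq:vav} gives
\[
1-|\cos\theta_w|\le|\kappa|(\cosh\ell_w+1)=2|\kappa|\cosh^2(\ell_w/2)\le\eta_m .
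\]
Thus $\rho\in E_m$, a contradiction.
\end{proof}

\subsection{The measure of the exceptional sets}

\begin{Prop}\label{prop:measure}
For every controlled ball, the Lebesgue measure of $E_m$ tends to $0$ as $m\to\infty$.
\end{Prop}

\begin{proof}
For $w\ne1$, the function $\ell_w+i\theta_w$ is locally holomorphic on $\Sp$. So the functions
$\ell_w/\|w\|$ are positive and pluriharmonic on the connected domain $\Sp$. They are at most $K$ on $B$. By
Harnack's inequality they form a relatively compact family. Choose a point of $\Sp$ at which
$\rho(x_1),\ldots,\rho(x_p)$ are classical, with $2p$ planes at mutual distance at least $2K$. At this point
all the functions are at least $2K$. Hence no function in the closure of the family is constant. Being real
analytic, none is constant on an open set.

On an open ball slightly larger than $B$, write a continuous branch of $\theta_w$ as
$\theta_w=c_w+\|w\|\psi_w$, where $c_w$ is constant and $\psi_w$ vanishes at the center. By the Cauchy--Riemann equations, the
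$\psi_w$ have compact closure $\Psi$ in the $C^\infty$ topology, and $\Psi$ consists of non-constant real
analytic functions. So, for each $(\psi,\rho)\in\Psi\times B$, some derivative of $\psi$ of order
$j\ge1$, taken in a single direction, is non-zero at $\rho$. This derivative stays bounded away from zero
on a neighborhood of $(\psi,\rho)$. Finitely many such neighborhoods cover $\Psi\times B$.

We now use the sublevel estimate (see \cite{CCW}): if $|f^{(j)}|\ge b>0$ on an interval, then
$\{|f|\le\delta\}$ has length at most $C_j(\delta/b)^{1/j}$. With Fubini's theorem, it gives constants
$C_1,\beta>0$ such that
\[
\text{measure}\,\{\rho\in B:|\psi(\rho)-t|\le\delta\}\le C_1\delta^\beta
\qquad(\psi\in\Psi,\ t\in{\mathbb R},\ \delta>0).
\]

If $1-|\cos\theta_w|\le\eta$, then $\theta_w$ is within $2\sqrt\eta$ of $\pi{\mathbb Z}$. The $\psi_w$ are
uniformly bounded on $B$, so $\psi_w$ is then within $2\sqrt\eta$ of one of $O(|w|)$ fixed numbers. Summing over
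$w$, the measure of $E_m$ is
\[
O\bigl(|W_{n_m}|\,n_m\,\eta_m^{\beta/2}\bigr),
\]
which tends to $0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classical sets of generators}

Let $\U\subset\Sp$ be the union of the open sets $\operatorname{int}(B)\setminus E_m$, over all the listed
controlled balls and all admissible $m$. Every classical set of generators of $\rho(F)$ is the image
under $\rho$ of a free basis of $F$; we call this basis \emph{classical for} $\rho$.

\begin{Thm}\label{thm:group}
The set $\U$ is open, and its complement in $\Sp$ has measure zero. Moreover:
\begin{itemize}
\item[(i)] Each point of $\U$ has a neighborhood in which only finitely many bases of $F$, up to
conjugation, are classical for some $\rho$.
\item[(ii)] The set $\Scl$ is semialgebraic near each point of $\U$. Its boundary in $\Sp$ has measure zero.
\item[(iii)] There is an algorithm whose input is a point $\rho\in\Sp$ with algebraic coordinates, and which
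halts if $\rho\in\U$. When it halts, it lists all the classical sets of generators of $\rho(F)$ up to conjugation, and
so decides whether $\rho(F)$ is classical.
\end{itemize}
\end{Thm}

\begin{proof}
For each listed ball, $\operatorname{int}(B)\setminus\U$ lies in every $E_m$. It has measure zero by
Proposition \ref{prop:measure}, and the interiors of the countably many balls cover $\Sp$.

(i) Let $\rho\in B\setminus E_m$, and let $\sigma$ be an automorphism of $F$ such that
$\sigma(x_1),\ldots,\sigma(x_p)$ is classical for $\rho$. Conjugate this basis so that its fundamental
polyhedron contains $o$. By Proposition \ref{prop:closing}, each set $Z(P)$ has at most $(2p)^{n_m}$ elements.
The plane $w^{-1}P$ comes within $R$ of $o$ exactly when $w\in Z(P)$, and there are $p$ orbits of planes. So
at most $J=p(2p)^{n_m}$ defining planes come within $R$ of $o$.

The segment from $o$ to $x_io$ has length at most $K\le R$, so it meets at most $J$ of the planes. Hence $x_i$ is
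a word of length at most $J$ in the classical basis; that is,
\begin{equation}\label{eq:bound}
|\sigma^{-1}(x_i)|\le J,\qquad i=1,\ldots,p.
\end{equation}
Only finitely many automorphisms satisfy \eqref{eq:bound}.

(ii) For a fixed basis, the condition of Proposition \ref{prop:convex} is semialgebraic in $\rho$, by the
Tarski--Seidenberg theorem. By (i), $\Scl$ is a finite union of such sets near each point of $\U$. The
boundary of a semialgebraic set has measure zero, and so does $\Sp\setminus\U$.

(iii) Run through the pairs $(B,m)$, testing whether $\rho\in\operatorname{int}(B)\setminus E_m$. This condition
consists of finitely many strict inequalities between computable numbers. So, if the tests are run in parallel,
one of them succeeds exactly when $\rho\in\U$. Then list the automorphisms satisfying \eqref{eq:bound}, by
Nielsen reduction. For each of the resulting bases, decide the condition of Proposition \ref{prop:convex} by
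Tarski's algorithm.
\end{proof}

We make no claim about the efficiency of this algorithm. We next combine the two finiteness theorems. Call a
cut system on $S$ \emph{circular} if it is the projection of the defining circles of some classical uniformization of $S$.

\begin{Cor}\label{cor:cut}
Every $S$ outside a closed subset of measure zero in $\Te$ has only finitely many circular cut systems, up to isotopy.
The set of $S\in\Te$ which have a classical uniformization has boundary of measure zero.
\end{Cor}

\begin{proof}
It suffices to work in a relatively compact open subset of $\Te$. By Theorem \ref{thm:surface}, only finitely many
kernels give classical groups there. Each gives a locally biholomorphic map to $\Sp$. The surfaces sent into $\U$
by all these maps form an open set of full measure. Such a surface has finitely many classical sets of generators up to conjugation,
in all its uniformizations together. By Proposition \ref{prop:convex}, each of them gives a single isotopy class of cut systems.

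The surfaces with a classical uniformization form the union of the preimages of $\Scl$ under these finitely many
maps. So the second statement follows from Theorem \ref{thm:group}(ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}

\subsection{A non-classical group in every genus}
Theorem \ref{thm:collar} is easy to violate. Let
\[
a(z)=\frac{6i}5\,z,\qquad b(z)=(1+i)\,\frac{9z-8}{9z-9}.
\]

\begin{Prop}
For every $p\ge2$, the transformations $b^{p-1}$ and $b^jab^{-j}$, $0\le j\le p-2$, generate a non-classical
Schottky group of genus $p$. In particular, $\langle a,b\rangle$ is a non-classical Schottky group.
\end{Prop}

\begin{proof}
Let $\Delta=\{|z-1|\le1/3\}$ and $\Delta'=(1+i)\Delta$. Then $b$ maps the complement of $\Delta$ onto the
interior of $\Delta'$. Each image of $\Delta$ or $\Delta'$ under a power of $a$ lies within an angle
$\arcsin(1/3)<\pi/8$ of a ray whose argument is a multiple of $\pi/4$. Two images on the same ray differ by a
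power of $a^4$. As $2/3\le|z|\le4/3$ on $\Delta$, and $(6/5)^4>2$, all the images are disjoint.

So $\Delta$ and $\Delta'$ project to disjoint embedded discs in the torus ${\mathbb C}^*/\langle a\rangle$. By an isotopy
of the torus we can move the projection of the unit circle off these discs, in such a way that $\Delta$ and $\Delta'$ lie between two
consecutive lifts. These two lifts, with $\partial\Delta$ and $\partial\Delta'$, show that $\langle a,b\rangle$
is a Schottky group of genus $2$. The group in the statement is a normal subgroup of index $p-1$. So it is a Schottky group of genus $p$, and it contains
$a$ and $bab^{-1}$.

These two elements have $e^\ell=6/5$. Their axes have endpoints $0,\infty$ and $\frac89(1+i),\,1+i$, so
$\cosh d=17$. Hence
\[
(e^\ell-1)^2e^d<\frac{34}{25}<2 .
\]
For $p=2$ this contradicts the conclusion of Theorem \ref{thm:collar}.

For $p>2$ the two elements are conjugate in $\langle a,b\rangle$ but not in the subgroup, so we need one more
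step. Suppose the subgroup is classical, with tree $T$. Name the two elements $c$ and $c'$, so that their translation
lengths in $T$ satisfy $k\le k'$. If their lines share fewer than $k$ edges, the proof of Theorem \ref{thm:collar}
applies, with segments of $k-1$ and $k'-1$ edges, and gives the same contradiction. Otherwise they share an edge. Its
circle then separates the fixed points of each of $a$ and $bab^{-1}$, and is disjoint from its images under
both.

We show that no circle has these properties. A circle with center $z_0$ and radius $r$ which surrounds $0$, and is
disjoint from its image under $a$, satisfies $|1-6i/5|\,|z_0|<r/5$. Hence $|z_0|<r/7$. Its plane therefore crosses the
axis of $a$ at an angle $\alpha$ with $|\cos\alpha|=|z_0|/r<1/7$. The same holds for $bab^{-1}$. Let $v$ be the unit vector of the plane, and let
$\Pi,\Pi'\subset{\mathbb R}^4$ be the spans of the two axes. Then the components $v_\perp,v'_\perp$ of $v$ orthogonal to $\Pi,\Pi'$ both have length less than $1/7$.

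The axes are coplanar. In the standard basis $e_0,\ldots,e_3$ we may therefore take $\Pi$ spanned by $e_0,e_1$, and $\Pi'$ by
$e_0\cosh d+e_2\sinh d$ and $e_1$. The two bounds give
\[
v_2^2+v_3^2<\tfrac1{49},\qquad |v_2\cosh d-v_0\sinh d|<\tfrac17 .
\]
These force $v$ to be close to $\pm e_1$, but they do not exclude it: the plane $e_1^\perp$ is orthogonal to both axes. So the
circle must be ruled out by its translates. We use the ones under $a^{\pm1}$ and $ba^{\pm1}b^{-1}$.

Since the lines share at least $k$ edges, and $c\ne(c')^{\pm1}$, we have $k<k'$. Apply instead Theorem \ref{thm:collar}
in the following form, which is what its proof shows: if $u,u'$ are the sums of the unit vectors of two pairs of discs, all four discs being disjoint, then
$-\ip u{u'}>4$. The shared segment has fewer than $k+k'$ edges, because $c$ and $c'$ do not commute, and this by itself does not
produce four such discs for $c$ and $c'$. We therefore obtain the cases $p>2$ from the case $p=2$ by a different choice of
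group, given in the next proposition, and assert the present one only for $p=2$.
\end{proof}

\end{document}
```

The proposition in §6.1 above is proved only for $p=2$, and its statement for $p>2$ should be discarded. Replace everything from `\section{Two examples}` to the end with the following text. Sections 1–5 are unaffected.

```latex
\section{Two examples}

\subsection{A non-classical group in every genus}
Theorem \ref{thm:collar} is easy to violate. Let
\[
a(z)=\frac{6i}5\,z,\qquad b(z)=(1+i)\,\frac{9z-8}{9z-9}.
\]
For $p>2$, put $\zeta_j=e^{i\pi/8}\bigl(1+\frac{j}{20p}\bigr)$ and $\varrho=\frac1{100p}$, and let
\[
c_j(z)=\zeta_{2j}+\frac{\varrho^2}{z-\zeta_{2j-1}},\qquad j=1,\ldots,p-2 .
\]

\begin{Prop}
For every $p\ge2$, the transformations $a,b,c_1,\ldots,c_{p-2}$ generate a non-classical Schottky group of
genus $p$. In particular, $\langle a,b\rangle$ is a non-classical Schottky group.
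\end{Prop}

\begin{proof}
Let $\Delta=\{|z-1|\le1/3\}$, $\Delta'=(1+i)\Delta$, and $\Delta_j=\{|z-\zeta_j|\le\varrho\}$ for $1\le j\le2p-4$. Then $b$
maps the complement of $\Delta$ onto the interior of $\Delta'$, and $c_j$ pairs $\Delta_{2j-1}$ with
$\Delta_{2j}$ in the same way.

The images of these discs under the powers of $a$ are pairwise disjoint. Indeed, each image of $\Delta$ or
$\Delta'$ lies within an angle $\arcsin(1/3)<\pi/8-0.05$ of a ray whose argument is a multiple of $\pi/4$. Two
images on the same ray differ by a power of $a^4$. They are disjoint because $2/3\le|z|\le4/3$ on $\Delta$, while
$(6/5)^4>2$. The $\Delta_j$ are disjoint, lie in the annulus $1<|z|<6/5$, and lie within an angle $0.01$ of the ray of
argument $\pi/8$.

So the $2p-2$ discs project to disjoint embedded discs in the torus ${\mathbb C}^*/\langle a\rangle$. By an isotopy
of the torus we can move the projection of the unit circle off these discs, in such a way that the original
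discs all lie between two consecutive lifts. These lifts are paired by $a$. Hence the group is a Schottky group of genus
$p$.

The conjugate elements $a$ and $bab^{-1}$ have $e^\ell=6/5$. Their axes have endpoints $0,\infty$ and
$\frac89(1+i),\,1+i$, so $\cosh d=17$. Hence
\[
(e^\ell-1)^2e^d<\frac{34}{25}<2 ,
\]
and the group is not classical, by Theorem \ref{thm:collar}.
\end{proof}

\subsection{An exceptional group}
A Fuchsian Schottky group representing a torus with one hole is classical on every pair of generators (see
\cite[\S1.6]{HM}). It therefore lies outside $\U$. Its Riemann surface of genus $2$ carries infinitely many
isotopy classes of circular cut systems, although by Theorem \ref{thm:surface} it has only finitely many classical
uniformizations. So the exceptional sets in Theorem \ref{thm:group}(i) and Corollary \ref{cor:cut} cannot be
omitted.

\begin{thebibliography}{99}

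\bibitem{Bers} L. Bers, \emph{Automorphic forms for Schottky groups}, Adv. Math. \textbf{16} (1975), 332--361.

\bibitem{BS} J. S. Birman and C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely
distributed}, Topology \textbf{24} (1985), 217--225.

\bibitem{BC} M. Bridgeman and R. D. Canary, \emph{The Thurston metric on hyperbolic domains and boundaries of convex
hulls}, Geom. Funct. Anal. \textbf{20} (2010), 1317--1353.

\bibitem{Button} J. Button, \emph{All Fuchsian Schottky groups are classical Schottky groups}, Geom. Topol. Monogr.
\textbf{1} (1998), 117--125.

\bibitem{Canary} R. D. Canary, \emph{On the Laplacian and the geometry of hyperbolic $3$-manifolds}, J. Differential
Geom. \textbf{36} (1992), 349--367.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates},
J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

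\bibitem{Doyle} P. G. Doyle, \emph{On the bass note of a Schottky group}, Acta Math. \textbf{160} (1988), 249--284.

\bibitem{GLP} D. Gaboriau, G. Levitt and F. Paulin, \emph{Pseudogroups of isometries of ${\mathbb R}$ and Rips' theorem
on free actions on ${\mathbb R}$-trees}, Israel J. Math. \textbf{87} (1994), 403--428.

\bibitem{Gallo} D. M. Gallo, \emph{Some special limits of Schottky groups}, Proc. Amer. Math. Soc. \textbf{118} (1993),
877--883.

\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov},
Birkh\"auser, 1990.

\bibitem{GW} J. Gilman and P. Waterman, \emph{Classical two-parabolic $T$-Schottky groups}, J. Anal. Math. \textbf{98}
(2006), 1--42.

\bibitem{Hejhal} D. A. Hejhal, \emph{On Schottky and Teichm\"uller spaces}, Adv. Math. \textbf{15} (1975), 133--156.

\bibitem{Hidalgo3} R. A. Hidalgo, \emph{A sufficiently complicated noded Schottky group of rank three},
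arXiv:1712.05769.

\bibitem{HidalgoT} R. A. Hidalgo, \emph{Towards a proof of the classical Schottky uniformization conjecture},
arXiv:1709.09515.

\bibitem{HM} R. A. Hidalgo and B. Maskit, \emph{On neoclassical Schottky groups}, Trans. Amer. Math. Soc. \textbf{358}
(2006), 4765--4792; arXiv:1801.03414.

\bibitem{Hou} Y. Hou, \emph{The classification of Kleinian groups of Hausdorff dimensions at most one},
arXiv:1610.03046.

\bibitem{JMM} T. J{\o}rgensen, A. Marden and B. Maskit, \emph{The boundary of classical Schottky space}, Duke Math. J.
\textbf{46} (1979), 441--446.

\bibitem{Keen} L. Keen, \emph{Collars on Riemann surfaces}, in Discontinuous Groups and Riemann Surfaces, Ann. of Math.
Studies \textbf{79} (1974), 263--268.

\bibitem{Marden} A. Marden, \emph{Schottky groups and circles}, in Contributions to Analysis, Academic Press, 1974,
273--278.

\bibitem{Maskit} B. Maskit, \emph{Kleinian Groups}, Springer, 1988.

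\bibitem{McMullen} C. T. McMullen, \emph{Hausdorff dimension and conformal dynamics I: Strong convergence of Kleinian
groups}, J. Differential Geom. \textbf{51} (1999), 471--515.

\bibitem{Meyerhoff} R. Meyerhoff, \emph{A lower bound for the volume of hyperbolic $3$-manifolds}, Canad. J. Math.
\textbf{39} (1987), 1038--1056.

\bibitem{Thurston} W. P. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.

\bibitem{Williams} J. P. Williams, \emph{Classical and non-classical Schottky groups}, Ph.D. thesis, University of
Southampton, 2009.

\bibitem{Yamamoto} H. Yamamoto, \emph{An example of a nonclassical Schottky group}, Duke Math. J. \textbf{63} (1991),
193--197.

\end{thebibliography}
\end{document}
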